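\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\pgo}{\mathfrak{pgo}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\coker}{coker}

\title[Obstructed quadratic pairs]{Obstructed quadratic pairs on every surface,
and Murphy's law over unobstructed Azumaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackall and Ruether found a quadratic pair of degree $4$ on an Igusa surface
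that fails to deform although its Azumaya algebra deforms. We show that in
characteristic $2$ this happens on every projective surface in every even
degree at least $4$, and on every projective scheme of dimension $d\ge2$ in
every even degree at least $2d+2$. In our examples the algebra and its
involution deform to all orders. We also show that, in each even degree at
least $4$, every singularity of finite type in characteristic $2$ is the
deformation space of a quadratic pair on a smooth projective surface whose
Azumaya algebra has a smooth deformation space, even in mixed characteristic.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{quadratic triple} $(A,\sigma,f)$ of degree $2n$ on a scheme consists of
an Azumaya algebra $A$ of degree $2n$, an orthogonal involution $\sigma$, and a
semi-trace $f$. Here \emph{orthogonal} means locally adjoint to a symmetric
bilinear form. A \emph{semi-trace} is a linear form on the symmetric sections
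with $f(a+\sigma(a))=\operatorname{Trd}(a)$. One calls $(\sigma,f)$ a
\emph{quadratic pair} on $A$. Quadratic triples correspond to torsors under the
smooth group scheme $\mathrm{PGO}_{2n}$ \cite{KMRT,CF}.

Fix a field $k$. A \emph{small extension} is a surjection $C'\to C$ of Artinian
local rings with residue field $k$ whose kernel $J$ is killed by the maximal
ideal $\fm$ of $C'$. Unless we say otherwise, these rings are $k$-algebras. Let
$X$ be a $k$-scheme. A triple on $X_C$ is \emph{relatively obstructed} along
$C'\to C$ if $A$ deforms to $X_{C'}$ but $(A,\sigma,f)$ does not.

\subsection*{Previous results}
To our knowledge, the best results are those of Mackall and Ruether.
\begin{itemize}
\item No triple is relatively obstructed if $\operatorname{char}k\ne2$ or if the
degree is $2$ \cite[Theorem A]{MR}.
\item For $k$ algebraically closed of characteristic $2$, certain Igusa surfaces
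carry a triple of degree $4$ that is relatively obstructed along
$k[t]/(t^3)\to k[t]/(t^2)$ \cite[Theorem B]{MR}. In that example the whole map
of obstruction spaces $H^2(\pgo)\to H^2(\pgl)$ is zero.
\end{itemize}
Their construction uses a nonreduced Picard scheme, a trivial canonical bundle,
and the exceptional isomorphism $D_2=A_1\times A_1$.

\subsection*{New results}
Our first theorem shows that the phenomenon requires none of these features.

\begin{thm}\label{thm:every}
Let $k$ be any field of characteristic $2$, let $X$ be any projective
$k$-scheme of dimension $d\ge2$, and let $C'\to C$ be a small extension. Assume
one of the following.
\begin{enumerate}
\item[(a)] $n\ge d+1$, and $C'\to C$ has no $k$-algebra section.
\item[(b)] $n=d=2$, and $J$ contains a nonzero element $\lambda\tau^2$ with
$\lambda\in C'$ and $\tau\in\fm$.
\end{enumerate}
Then there is a quadratic triple $(A,\sigma,f)$ of degree $2n$ on $X_C$ that
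does not deform to $X_{C'}$, while $(A,\sigma)$ extends to $X_D$ for every
surjection $D\to C$ from a complete Noetherian local $k$-algebra.
\end{thm}

The condition on the extension in (a) is clearly necessary. The condition in
(b) cannot be weakened to the one in (a); see Proposition~\ref{prop:sharp}.
Both hold for $k[t]/(t^{m+1})\to k[t]/(t^m)$ with $m\ge2$. So the converse of
\cite[Theorem A]{MR} holds on each individual surface.

\begin{cor}
Let $X$ be a projective scheme of dimension $2$ over a field $k$, and let
$m\ge2$. There is a triple of degree $2n$ on $X_{k[t]/(t^m)}$ that is relatively
obstructed along $k[t]/(t^{m+1})\to k[t]/(t^m)$ if and only if
$\operatorname{char}k=2$ and $n\ge2$. In that case it can be chosen so that
$(A,\sigma)$ extends to $X_{k[[t]]}$.
\end{cor}

Our second theorem concerns entire deformation spaces. In characteristic not
$2$, or in degree $2$, \cite[Theorem A]{MR} shows that
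$\Def_{(A,\sigma,f)}$ is formally smooth whenever $\Def_A$ is. In all other
cases it can have any singularity of finite type over $k$. This is an instance
of Murphy's law in the sense of Vakil \cite{V}.

\begin{thm}\label{thm:murphy}
Let $k$ be a field of characteristic $2$, and let $\Lambda$ be a complete
discrete valuation ring with uniformizer $2$ and residue field $k$. Let $n\ge2$
and $r\ge0$, and let $I\subset(t_1,\dots,t_r)$ be any ideal of
$k[t_1,\dots,t_r]$.

There are a smooth projective $\Lambda$-scheme $\cX$, whose closed fibre $X$ is
a geometrically connected surface, and a quadratic triple $(A,\sigma,f)$ of
degree $2n$ on $X$ with the following properties. Here deformations are taken
on $\cX_C$, for Artinian local $\Lambda$-algebras $C$ with residue field $k$.
\begin{enumerate}
\item[(i)] The forgetful map $\Def_{(A,\sigma,f)}\to\Def_A$ is isomorphic to the
closed immersion
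\[
\Spf k[[t_1,\dots,t_r]]/(I)\hookrightarrow\Spf\Lambda[[t_1,\dots,t_r]].
\]
\item[(ii)] Every deformation of $A$ carries a unique involution extending
$\sigma$.
\end{enumerate}
\end{thm}

Restricting to $k$-algebras $C$ gives the setting of \cite{MR}, with
$\Def_A=\Spf k[[t_1,\dots,t_r]]$. In mixed characteristic, the algebra lifts to
characteristic zero while the triple does not lift to $\cX_{\Lambda/4}$.

\section{Preliminaries}

\subsection{Deformations of torsors}\label{ss:def}
We use the following standard facts \cite[Chapter VII]{I}; see also
\cite[\S1.4]{MR}. They hold in mixed characteristic as well. Let $Y$ be a flat
projective $C'$-scheme with closed fibre $Y_0$, and let $G$ be a smooth affine
group scheme over $Y$. Let $\xi$ be a $G$-torsor on $Y_C$, and let $\fg$ be the
adjoint bundle of $\xi|_{Y_0}$.

There is an obstruction in $H^2(Y_0,\fg)\otimes J$ that vanishes exactly when
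$\xi$ lifts to $Y$. If it vanishes, the lifts form a torsor under
$H^1(Y_0,\fg)\otimes J$, and each lift has automorphism group
$H^0(Y_0,\fg)\otimes J$. All of this is functorial in $Y$ and in $G$.

In particular, suppose $H^0(\fg)=0$. Then a deformation has no nontrivial
automorphism that is the identity on $Y_0$. Moreover, the nonempty fibres of
$\Def(C')\to\Def(C)$ are torsors under $H^1(\fg)\otimes J$.

A subscript $0$ will always denote restriction to the closed fibre.

\subsection{Alternating and quadratic forms}\label{ss:forms}
For a vector bundle $W$, let $\Gamma^2W\subset W\otimes W$ be the bundle of
symmetric tensors. It is dual to $S^2(W^\vee)$. If $2=0$, let $W^{(1)}$ be the
pullback of $W$ by the absolute Frobenius. There is then an exact sequence
\begin{equation}\label{eq:gamma}
0\to\wedge^2W\to\Gamma^2W\to W^{(1)}\to0,
\end{equation}
where $w\wedge w'\mapsto w\otimes w'+w'\otimes w$. Sections of $W^{(1)}$ are the
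additive quadratic forms on $W^\vee$. The second map sends a symmetric bilinear
form $e$ on $W^\vee$ to $\bar e\colon\xi\mapsto e(\xi,\xi)$.

Let $b$ be a nondegenerate alternating form on a vector bundle $V$, with values
in a line bundle $L$. Let $\sigma_b$ be the adjoint involution of $\End V$. An
involution determines its form locally up to a unit, so $\sigma_b$ is orthogonal
if and only if $2=0$.

Assume $2=0$. Then $b$ identifies $\End V$ with $V\otimes V\otimes L^{-1}$, the
involution with the switch, and the trace with $b$. Linear maps
$\Gamma^2V\to L$ are the same as quadratic forms $V\to L$. Hence
\emph{semi-traces for $\sigma_b$ correspond bijectively to quadratic forms
$q\colon V\to L$ with polar form $b$}, through $q(v)=f(v\otimes v)$; compare
\cite[(5.11)]{KMRT}.

\subsection{Twisting a hyperbolic bundle}\label{ss:twist}
On $H=(W\otimes L)\oplus W^\vee$ define
\[
b_H\big((w,\xi),(w',\xi')\big)=\xi'(w)-\xi(w'),\qquad q_H(w,\xi)=\xi(w).
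\]
A section $e$ of $\Gamma^2W\otimes L$ acts on $H$ by
$u_e(w,\xi)=(w+e(\xi),\xi)$, and this action preserves $b_H$. Twisting by a class
$e\in H^1(\Gamma^2W\otimes L)$ therefore gives an extension
\[
0\to W\otimes L\to V(e)\to W^\vee\to0
\]
with a nondegenerate alternating $L$-valued form $b$. The construction commutes
with base change.

If $2=0$, then $b_H$ is the polar form of $q_H$, and
$q_H\circ u_e=q_H+\bar e$. So $\wedge^2W\otimes L$ preserves $q_H$. Thus a lift
of the class $e$ to $H^1(\wedge^2W\otimes L)$ gives a quadratic form on $V(e)$
with polar form $b$.

The class $\bar e$ in the next lemma plays the role of the weak obstruction of
Gille, Neher and Ruether \cite{GNR}.

\begin{lem}\label{lem:refine}
Assume that $2=0$ and that neither $W^{(1)}\otimes L$ nor its dual has a nonzero
global section. Then $V(e)$ has at most one quadratic form with polar form $b$.
It has one if and only if $\bar e=0$ in $H^1(W^{(1)}\otimes L)$.
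\end{lem}

\begin{proof}
The hypothesis says that $W^\vee$ and $W\otimes L$ have no nonzero additive
$L$-valued quadratic forms. Hence $V(e)$ has none, which proves uniqueness. If
$\bar e=0$, then $e$ lifts to $H^1(\wedge^2W\otimes L)$ by \eqref{eq:gamma}, so a
form exists.

Conversely, let $q$ have polar form $b$. Its restriction to $W\otimes L$ is
additive, hence zero. Choose local identifications of $V(e)$ with $H$, with
transition maps $u_{e_{ij}}$. In the $i$th chart we have $q=q_H+\ell_i(\xi)$ for
a section $\ell_i$ of $W^{(1)}\otimes L$. Then $\bar e_{ij}=\ell_j-\ell_i$.
\end{proof}

\section{Reduction to projective space, and proof of
Theorem~\ref{thm:every}(a)}

From now on $\operatorname{char}k=2$.

\begin{lem}
It suffices to prove Theorem~\ref{thm:every} for $X=\PP^d_k$.
\end{lem}

\begin{proof}
Choose a homogeneous coordinate ring of $X$ and a homogeneous system of
parameters, all of the same degree. Passing to a Veronese subring gives
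$X=\operatorname{Proj}S'$, where $S'$ is a module-finite graded extension of
$S=k[x_0,\dots,x_d]$. Let $\nu\colon X\to\PP^d$ be the resulting finite morphism.

By Hochster's theorem \cite{H}, a regular ring containing a field is a direct
summand of every module-finite extension. The degree zero part of an $S$-linear
retraction $S'\to S$ is again a retraction. Hence $\cO_{\PP^d}\to\nu_*\cO_X$
splits. By the projection formula, $H^2(\PP^d,\fg)\to H^2(X,\nu^*\fg)$ is
injective for every vector bundle $\fg$.

So an obstructed triple on $\PP^d_C$ pulls back to an obstructed triple on
$X_C$. Extensions of $(A,\sigma)$ over $D$ also pull back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}(a) for $\PP^d$]
\emph{Construction.} We have $J\cap\fm^2\ne0$. Otherwise $J$ would have a vector
space complement $\mathfrak n$ in $\fm$ containing $\fm^2$, and the subalgebra
$k\oplus\mathfrak n$ would split $C'\to C$. Choose
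\[
0\ne j=\sum_{i=1}^m a_ib_i\in J,\qquad a_i,b_i\in\fm.
\]
Let $N\ge\max(m,3)$ be odd. Put $\omega=(x_0\cdots x_d)^{N-1}$, and write its
degree as $2c$. There are distinct monomials $\mu_1,\dots,\mu_m$ of degree $c$
dividing $\omega$, for example
$\mu_i=x_0^{i-1}x_1^{N-i}(x_2\cdots x_d)^{(N-1)/2}$. Set
\[
\alpha=\sum a_i\mu_i,\qquad\beta=\sum b_i\,\omega/\mu_i.
\]
Every monomial of degree $2c$ other than $\omega$ is divisible by some $x_l^N$.
Therefore
\[
\alpha\beta+\sum_{l=0}^d x_l^N\gamma_l=j\omega
\]
for some forms $\gamma_l$ of degree $2c-N$ with coefficients in $\fm$.

On $\PP^d_{C'}$ put $P=\cO(c-N)^{d+1}\oplus\cO^{n-d}$, and define
\begin{align*}
\pi&=(x_0^N,\dots,x_d^N,\alpha,0,\dots,0)\colon P\to\cO(c),\\
s&=(\gamma_0,\dots,\gamma_d,\beta,0,\dots,0)\in H^0(P(c)).
\end{align*}
The map $\pi$ is surjective, so $W=\ker\pi$ is a vector bundle of rank $n$. Also
$\pi(s)=j\omega$. Contraction with $\pi$ gives two exact sequences, the first a
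subsequence of the second:
\begin{gather}
0\to\wedge^2W\to\wedge^2P\to W(c)\to0,\label{eq:top}\\
0\to\Gamma^2W\to\Gamma^2P\to P(c)\to0.\label{eq:bottom}
\end{gather}
To see exactness, write locally $P=W\oplus\cO p$ with $\pi(p)=1$. The contraction
sends $w\otimes p+p\otimes w$ to $w$, and $p\otimes p$ to $p$.

Over $C$ we have $\pi(s_C)=0$. Let $\tilde e\in H^1(\PP^d_C,\wedge^2W)$ be the
coboundary of $s_C$ in \eqref{eq:top}. Its image $e\in H^1(\PP^d_C,\Gamma^2W)$ is
the coboundary of $s_C$ in \eqref{eq:bottom}. By \S\ref{ss:twist} with $L=\cO$,
the class $\tilde e$ gives a quadratic form on $V(e)$. Let $(A,\sigma,f)$ be the
associated triple of degree $2n$.

\emph{The algebra with involution extends.} Given $D\to C$, lift the
coefficients of $\alpha,\beta,\gamma_l$ from $C$ to $D$ in any way. The sequence
\eqref{eq:bottom} and the section $s$ are then defined over $D$. The coboundary
$e_D$ restricts to $e$, so $(\End V(e_D),\sigma_b)$ extends $(A,\sigma)$.

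\emph{The class $\tilde e$ does not lift to $H^1(\PP^d_{C'},\wedge^2W)$.} Suppose
it does. The bundle $\wedge^2P$ is a sum of line bundles $\cO(i)$, and $d\ge2$.
So its $H^1$ vanishes, and its sections lift from $C$ to $C'$. By the first
fact, the lift is the coboundary of some $s'\in H^0(\PP^d_{C'},W(c))$. By the
second, we may arrange that $s'\equiv s\pmod J$. Since $J\alpha=0$, we get
\[
j\omega=\pi(s-s')\in(x_0^N,\dots,x_d^N).
\]
This is impossible, as one sees from the coefficient of $\omega$.

\emph{The triple does not lift.} We have shown that the torsor $\tilde e$ under
the vector group $\wedge^2W$ has a nonzero obstruction in
$H^2(\wedge^2W_0)\otimes J$. This torsor is trivial on the closed fibre, because
$s\equiv0\pmod\fm$. Our triple is induced from it by the homomorphism
$u\colon\wedge^2W\to\mathrm{PGO}(H,q_H)$ of smooth group schemes over
$\PP^d_{C'}$. So it suffices to show that $\wedge^2W_0\to\pgo(H_0)$ has a
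retraction.

A local section of $\pgo(H_0)\subset\End(H_0)/\cO$ is represented by an
endomorphism $\theta$ such that $1+\epsilon\theta$ is a similitude of $q_H$, where
$\epsilon^2=0$. Let $\theta_{12}\colon W_0^\vee\to W_0$ be its off-diagonal block,
which does not depend on the representative. From $q_H(0,\xi)=0$ we get
$\xi(\theta_{12}\xi)=0$ for all $\xi$. Thus $\theta_{12}\in\wedge^2W_0$, and
$\theta\mapsto\theta_{12}$ is the required retraction.
\end{proof}

\section{Degree four: proof of Theorem~\ref{thm:every}(b)}

As in \cite{MR}, we use a tensor product of two quaternion algebras, one of
which is obstructed. We construct both on $\PP^2$, with coordinates $x,y,z$. Put
$j=\lambda\tau^2$.

\begin{lem}\label{lem:ranktwo}
There is a rank $2$ bundle $E$ on $\PP^2_C$ with trivial determinant such that
the Azumaya algebra $\End E$ does not deform to $\PP^2_{C'}$.
\end{lem}

\begin{proof}
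Put $p_1=x^2$, $p_2=y^2$ and $p_3=z^8+\lambda xyz^6$. The affine open sets $U_i$
on which $p_i$ is invertible cover $\PP^2_{C'}$. Let
\[
E'=\coker\Big(\cO(-6)\xrightarrow{(p_1,p_2,p_3)}\cO(-4)^2\oplus\cO(2)\Big).
\]
This bundle is generated by twisted sections $v_1,v_2,v_3$ of degrees $4,4,-2$,
with the single relation $\sum p_iv_i=0$. It has a nondegenerate alternating
$\cO$-valued form given by
\[
\langle v_1,v_2\rangle=p_3,\qquad\langle v_2,v_3\rangle=p_1,\qquad
\langle v_3,v_1\rangle=p_2.
\]
Define twisted endomorphisms $T_{il}(v)=\langle v_i,v\rangle v_l$, and put
$\Theta=p_2T_{23}+p_1T_{31}$. The relation gives
$p_3T_{23}=p_1T_{21}+p_2T_{22}$ and $p_3T_{31}=p_1T_{11}+p_2T_{21}$. Hence
\begin{equation}\label{eq:T}
p_1^2T_{11}+p_2^2T_{22}=p_3\Theta,\qquad\text{and also}\qquad
T_{22}T_{11}=p_3T_{12}.
\end{equation}

Let $h=\tau z^4$, so that $h^2=\tau^2p_3+jxyz^6$. Define
\[
g_{13}=1+\frac{hT_{22}}{p_1^2p_3},\qquad
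g_{32}=1+\frac{hT_{11}}{p_2^2p_3},\qquad
g_{12}=1+\frac{h\Theta+\tau^2T_{12}}{p_1^2p_2^2}.
\]
All three fractions have degree zero and vanish modulo $\fm$. So $g_{il}$ is an
automorphism of $E'$ over $U_i\cap U_l$. By \eqref{eq:T},
\begin{equation}\label{eq:cocycle}
g_{13}g_{32}=1+\frac{h\Theta}{p_1^2p_2^2}+\frac{h^2T_{12}}{p_1^2p_2^2p_3}
=g_{12}+j\,\frac{xyz^6\,T_{12}}{p_1^2p_2^2p_3}.
\end{equation}
Modulo $J$ this is the cocycle condition. So the $g_{il}$ glue the bundles
$E'_C|_{U_i}$ to a bundle $E$ on $\PP^2_C$ with $E_0=E'_0$.

The maps $g_{13}$ and $g_{32}$ are transvections, so they have determinant $1$.
Over $C$, equation \eqref{eq:cocycle} then gives $\det g_{12}=1$, because $p_3$ is
a nonzerodivisor. Thus $\det E$ is trivial.

By \eqref{eq:cocycle}, the obstruction to deforming $\End E$ is
\[
\Big[\frac{xyz^6\,T_{12}}{p_1^2p_2^2p_3}\Big]\otimes j
\ \in\ H^2(\PP^2_k,\End(E_0)/\cO)\otimes J.
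\]
The map $\theta\mapsto\langle v_3,\theta v_3\rangle$ kills scalars, so it defines
a map $\End(E_0)/\cO\to\cO(-4)$. It sends $T_{12}$ to $p_1p_2$. It therefore sends
the class in brackets to
\[
\Big[\frac{xyz^6}{p_1p_2p_3}\Big]\in H^2(\PP^2_k,\cO(-4)).
\]
The reductions of $p_1,p_2,p_3$ form a regular sequence in $k[x,y,z]$. So this
\v{C}ech class vanishes only if $xyz^6\in(p_1,p_2,p_3)$. But $p_3$ is monic in
$z$, so $k[x,y,z]/(p_1,p_2,p_3)$ is free over $k[x,y]/(x^2,y^2)$ with basis
$1,z,\dots,z^7$. Thus $xyz^6$ is nonzero in this ring, and the obstruction is
nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}(b) for $\PP^2$]
Take $E$ from Lemma~\ref{lem:ranktwo}. For $N\ge1$ define on $\PP^2_k$
\[
F=\coker\Big(\cO(-3N)\xrightarrow{(x^{2N},y^{2N},z^{2N})}\cO(-N)^3\Big).
\]
This is a rank $2$ bundle with trivial determinant. The resolution
\[
0\to\cO(-4N)^3\to\cO(-2N)^6\to S^2F\to0
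\]
shows that $H^0((S^2F)(i))=0$ for $i<2N$. The bundle $(S^2E_0)(-3)$ embeds in a
finite sum of line bundles. So we can choose $N$ large enough that
\begin{equation}\label{eq:vanish}
H^0\big((S^2E_0\otimes S^2F)(-3)\big)=0.
\end{equation}
The determinant is a quadratic form on
$V=E\otimes F_C=\mathcal Hom(E^\vee,F_C)$. Its polar form $b$ is nondegenerate and
alternating. Let $(A,\sigma,f)$ be the associated triple of degree $4$.

This triple is induced from $(\End E,\End F_C)$ by the tensor product
homomorphism $\mathrm{PGL}_2\times\mathrm{PGL}_2\to\mathrm{PGO}_4$. Its
differential $(\theta,\theta')\mapsto\theta\otimes1+1\otimes\theta'$ is an
injective map between Lie algebras of dimension $6$, hence an isomorphism. By
Lemma~\ref{lem:ranktwo} and \S\ref{ss:def}, the triple does not deform to
$\PP^2_{C'}$.

Now regard $(V,b)$ as an $\mathrm{Sp}_4$-torsor. Its adjoint bundle on the closed
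fibre is $\Gamma^2V_0$. Since $V_0\cong V_0^\vee$, Serre duality identifies the
dual of $H^2(\Gamma^2V_0)$ with $H^0((S^2V_0)(-3))$. The equation of the Segre
quadric gives an exact sequence
\[
0\to\cO=\wedge^2E_0\otimes\wedge^2F\to S^2V_0\to S^2E_0\otimes S^2F\to0.
\]
Together with \eqref{eq:vanish}, this shows that $H^2(\Gamma^2V_0)=0$.

Given $D\to C$, the pair $(V,b)$ therefore lifts compatibly over $D/\fm_D^i$ for
all large $i$. By Grothendieck's existence theorem it extends to $\PP^2_D$. Hence
so does $(A,\sigma)$.
\end{proof}

The next result shows that the bound $n\ge d+1$ in
Theorem~\ref{thm:every}(a) is sharp for $d=2$. We do not know whether it is
sharp for $d\ge3$.

\begin{prop}\label{prop:sharp}
Let $k$ be algebraically closed, and consider the nonsplit small extension
$C'=k[s,t]/(s^2,t^2)\to C=C'/(st)$. Every quadratic triple of degree $4$ on
$\PP^2_C$ deforms to $\PP^2_{C'}$.
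\end{prop}

\begin{proof}
The scheme $\PP^2_C$ is simply connected and has trivial Brauer group. The
identity component of $\mathrm{PGO}_4$ is $\mathrm{PGL}_2\times\mathrm{PGL}_2$. So
it suffices to lift every rank $2$ bundle $E$.

Such a bundle is given by $E_0$ and two classes $\alpha,\beta\in H^1(\End E_0)$.
Its obstruction is $\alpha\beta+\beta\alpha$. Let
$0\ne\phi\in H^0((\End E_0)(-3))$. The Serre pairing of $\phi$ with the
obstruction is $\operatorname{tr}([\phi,\alpha]\beta)$. It is thus enough to show
that $[\phi,\alpha]=0$.

The trace and determinant of $\phi$ have negative degree, so they vanish and
$\phi^2=0$. In characteristic $2$ this gives $(\operatorname{ad}\phi)^2=0$. So
$\operatorname{ad}\phi\colon\End E_0\to(\End E_0)(-3)$ factors through
$\mathcal Z(-3)$, where $\mathcal Z$ is its kernel. The sheaf $\mathcal Z$ is
reflexive of rank $2$, hence locally free, and it has the nowhere vanishing
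section $1$. It is therefore an extension of line bundles. Thus
$H^1(\mathcal Z(-3))=0$, and $[\phi,\alpha]=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:murphy}}

Put $R=\Lambda[[t_1,\dots,t_r]]$. We first work on a scheme of large dimension,
where we construct a symplectic bundle $V(e)$ over $R$. We arrange that
$\End V(e)$ is a universal deformation, and that modulo $2$ the class $\bar e$
vanishes exactly along $I$. Then we cut down to a surface.

\subsection{A rigid bundle}
Let $F=T_{\PP^n}(-1)$ on $\PP^n_\Lambda$. It has rank $n$.

\begin{lem}\label{lem:F}
The following hold on $\PP^n_k$ for $n\ge2$.
\begin{enumerate}
\item[(i)] All cohomology of $\End(F)/\cO$ vanishes.
\item[(ii)] $\Hom(\wedge^2F,F\otimes F)$ has dimension $1$.
\item[(iii)] $\Hom(F^{(1)},F\otimes F)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. Consider the Euler sequence
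$0\to\cO(-1)\to U\otimes\cO\to F\to0$, where $\dim U=n+1$. It shows that $F^\vee$
and $F(-1)$ have no cohomology, and that the only cohomology of $F^\vee(-1)$ is
$H^1=k$. Tensoring the sequence with $F^\vee$ gives (i). Tensoring it with $F$
gives $H^0(F\otimes F)=U\otimes U$.

Let $G$ be either of the functors $\wedge^2$ and $(-)^{(1)}$. Since $G(U)$
generates $G(F)$, a map $G(F)\to F\otimes F$ is determined by the induced linear
map $G(U)\to U\otimes U$. Write the transpose of this map as a bilinear map
$s\colon U^\vee\times U^\vee\to G(U^\vee)$. The fibres of $F^\vee$ are the
hyperplanes $\Pi\subset U^\vee$, so $s(\Pi,\Pi)\subset G(\Pi)$ for each $\Pi$.
Intersecting over the hyperplanes that contain $\xi$ and $\eta$ gives
\begin{equation}\label{eq:span}
s(\xi,\eta)\in G(k\xi+k\eta)\qquad\text{for all }\xi,\eta\in U^\vee.
\end{equation}

Suppose $G=\wedge^2$. By \eqref{eq:span}, $s$ is alternating. It defines an
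endomorphism of $\wedge^2U^\vee$ for which every nonzero decomposable vector is
an eigenvector. This endomorphism is scalar on each subspace $\xi\wedge U^\vee$
with $\xi\ne0$. These subspaces span, and any two of them meet nontrivially. So
the endomorphism is scalar. As the inclusion $\wedge^2F\subset F\otimes F$ is
nonzero, (ii) follows.

Suppose $G=(-)^{(1)}$. Let $(\xi_i)$ be a basis of $U^\vee$, and let $(\xi_i')$ be
the corresponding basis of $G(U^\vee)$. For $i\ne j$ write
$s(\xi_i,\xi_j)=a_{ij}\xi_i'+b_{ij}\xi_j'$. Since $n\ge2$, we can choose a third
index $l$. By \eqref{eq:span}, the vector $s(\xi_i,\xi_j+t\xi_l)$ lies in the span
of $\xi_i'$ and $\xi_j'+t^2\xi_l'$. So $tb_{il}=t^2b_{ij}$ for all $t\in k$, which
forces $b_{ij}=0$. Exchanging the two arguments gives $a_{ij}=0$. Finally,
\[
s(\xi_i,\xi_i)=s(\xi_i+\xi_j,\xi_i+\xi_l)\in
k\xi_i'\cap\big(k(\xi_i'+\xi_j')+k(\xi_i'+\xi_l')\big)=0.
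\]
This proves (iii).
\end{proof}

\subsection{Encoding the ideal}
Let $B$ be the $r$th power of the elliptic curve $y^2+y=x^3$ over $\Lambda$. Let
$\hat B$ be its dual, and let $\cP$ be the Poincar\'e bundle on
$B\times_\Lambda\hat B$. Choose $t_1,\dots,t_r$ in the local ring of $\hat B$ at
the origin $0\in\hat B_k$ so that $2,t_1,\dots,t_r$ generate the maximal ideal.
This identifies the completed local ring with $R$. Choose a closed subscheme
$Z\subset\hat B_k$ whose ideal sheaf $\mathcal I\subset\cO_{\hat B_k}$ is generated
at $0$ by $I$.

For an ample line bundle $\mathcal H$ and a coherent sheaf $\mathcal G$ on
$\hat B$, put
\[
\Phi(\mathcal G)=\mathrm{pr}_{B*}\big(\cP\otimes
\mathrm{pr}_{\hat B}^*(\mathcal G\otimes\mathcal H)\big).
\]
Consider the four sheaves $\mathcal G=\cO_{\hat B},\cO_{\hat B_k},\mathcal I,\cO_Z$.
By Serre's theorems, we can choose $\mathcal H$ so that for each of them the
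higher direct images vanish and the evaluation map
\[
\mathrm{pr}_B^*\Phi(\mathcal G)\to
\cP\otimes\mathrm{pr}_{\hat B}^*(\mathcal G\otimes\mathcal H)
\]
is surjective. By cohomology and base change, $\Phi=\Phi(\cO_{\hat B})$ is a
vector bundle on $B$, and
\[
0\to\Phi(\mathcal I)\to\Phi_k\to\Phi(\cO_Z)\to0
\]
is an exact sequence of vector bundles on $B_k$.

The Fourier--Mukai transform is an equivalence of derived categories
\cite[Theorem 2.2]{M}. It takes $\mathcal H_k$ to $\Phi_k$, and the skyscraper
sheaf $k(0)$ to $\cO_{B_k}$. Hence
\begin{equation}\label{eq:mukai}
\Hom(\Phi_k,\cO_{B_k})=\Hom(\mathcal H_k,k(0))=k.
\end{equation}

On $Y=\PP^n_\Lambda\times_\Lambda B$, use \eqref{eq:gamma} to define
\[
K=\ker\big(\Gamma^2F\boxtimes\Phi\twoheadrightarrow Q\big),\qquad
Q=F_k^{(1)}\boxtimes\Phi(\cO_Z).
\]
The sheaf $Q$ is a vector bundle on the Cartier divisor $Y_k$. So $K$ is a vector
bundle on $Y$, and its rank is at least $3$.

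Trivialize $\mathcal H$ over $\operatorname{Spec}R$. Evaluation then gives a
surjection $\Phi_R\to\cP_R$ on $B_R$, and hence a map
\[
\kappa\colon K_R\to\Gamma^2F\otimes\cP_R\qquad\text{on }Y_R.
\]
Here and below we omit pullbacks from the notation. For a local
$\Lambda$-homomorphism $x\colon R\to C$, a subscript $x$ denotes base change along
$x$.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item[(i)] The space $\Hom_{Y_k}(K_k,F\otimes F)$ has basis $\kappa_0$.
\item[(ii)] Suppose $2=0$ in $C$. Then the composite
$\bar\kappa_x\colon K_C\to F^{(1)}\otimes\cP_x$ is zero if and only if $x(I)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar K$ be the image of $K_k$ in $\Gamma^2F_k\boxtimes\Phi_k$. Since
$\operatorname{Tor}_1^\Lambda(Q,k)=Q$, there are exact sequences
\begin{gather*}
0\to F_k^{(1)}\boxtimes\Phi(\cO_Z)\to K_k\to\bar K\to0,\\
0\to\wedge^2F_k\boxtimes\Phi_k\to\bar K\to F_k^{(1)}\boxtimes\Phi(\mathcal I)\to0.
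\end{gather*}
By the K\"unneth formula and Lemma~\ref{lem:F}(iii), the two terms involving
$F_k^{(1)}$ have no nonzero maps to $F\otimes F$. By Lemma~\ref{lem:F}(ii) and
\eqref{eq:mukai}, the maps from $\wedge^2F_k\boxtimes\Phi_k$ to $F\otimes F$ form a
space of dimension $1$. So the space in (i) has dimension at most $1$. The image
of $\kappa_0$ contains $\wedge^2F$, so $\kappa_0\ne0$. This proves (i).

The map in (ii) is the surjection
$K_C\to(F_k^{(1)}\boxtimes\Phi(\mathcal I))_C$ followed by evaluation. Evaluation
is surjective for $\mathcal G=\mathcal I$. So the image of $\bar\kappa_x$ is
$x(I)\cdot(F^{(1)}\otimes\cP_x)$. This proves (ii).
\end{proof}

\subsection{The family}
Let
\[
\rho\colon\cX'=\operatorname{Proj}_Y(\operatorname{Sym}K^\vee)
\times_\Lambda\PP^1_\Lambda\to Y,\qquad M=\cO(1)\boxtimes\cO(-2).
\]
The scheme $\cX'$ is smooth and projective over $\Lambda$. Its closed fibre $X'$
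is geometrically connected, of dimension greater than $2$. We have
\[
\mathbf R\rho_*\cO=\cO,\qquad\mathbf R\rho_*M=K^\vee[-1],\qquad
\mathbf R\rho_*M^{-1}=0,
\]
compatibly with base change. So for any $\Lambda$-algebra $C$ and any vector
bundle $\mathcal E$ on $Y_C$, we have on $\cX'_C$
\begin{equation}\label{eq:leray}
\begin{gathered}
H^1(\mathcal E\otimes M)=\Hom(K_C,\mathcal E),\\
H^0(\mathcal E\otimes M)=0,\qquad H^*(\mathcal E\otimes M^{-1})=0.
\end{gathered}
\end{equation}
The first identification is natural in $\mathcal E$ and in $C$.

Put $L=M\otimes\cP_R$ on $\cX'_R$. By \eqref{eq:leray}, the map $\kappa$ defines a
class $e\in H^1(\Gamma^2F\otimes L)$. By \S\ref{ss:twist} we obtain $V=V(e)$, with
an alternating form $b$ and an exact sequence
\[
0\to F\otimes L\to V\to F^\vee\to0.
\]

\begin{lem}\label{lem:semi}
For $x\colon R\to C$, the involution $\sigma_{b_x}$ of $\End V_x$ belongs to at
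most one quadratic pair. It belongs to one if and only if $x$ factors through
$k[[t_1,\dots,t_r]]/(I)$.
\end{lem}

\begin{proof}
By \S\ref{ss:forms}, it is necessary that $2=0$ in $C$. Assume this. The
hypothesis of Lemma~\ref{lem:refine} holds by \eqref{eq:leray}, and $\bar e_x$
corresponds to $\bar\kappa_x$. Now apply Lemma~\ref{lem:K}(ii).
\end{proof}

In particular, $A'=\End V_0$ carries a quadratic pair $(\sigma',f')$ with
$\sigma'=\sigma_{b_0}$.

\begin{lem}\label{lem:univ}
We have $H^0(X',A'/\cO)=0$, and $x\mapsto\End V_x$ is an isomorphism
$\Spf R\to\Def_{A'}$.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset A'/\cO$ be the image of the endomorphisms that preserve
$F\otimes M$. The quotient of $A'/\cO$ by $\mathfrak p$ is
$F^\vee\otimes F^\vee\otimes M^{-1}$. It has no cohomology by \eqref{eq:leray}, so
$H^*(\mathfrak p)=H^*(A'/\cO)$. There is an exact sequence
\[
0\to F\otimes F\otimes M\to\mathfrak p\to\mathfrak l\to0,\qquad
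\mathfrak l=(\End F\oplus\End F^\vee)/\cO.
\]
The map $\cO\to\mathfrak l$ given by $a\mapsto(a,0)$ is injective, with cokernel
$(\End(F)/\cO)^2$. By Lemma~\ref{lem:F}(i), it identifies $H^*(\mathfrak l)$ with
$H^*(X',\cO)=H^*(B_k,\cO)$. We obtain an exact sequence
\[
0\to H^0(\mathfrak p)\to k\xrightarrow{\ \delta\ }H^1(F\otimes F\otimes M)
\to H^1(\mathfrak p)\to H^1(B_k,\cO).
\]
Up to sign, $\delta(1)$ is the extension class of $V_0$. Under \eqref{eq:leray}
this class is $\kappa_0$. So $\delta$ is bijective by Lemma~\ref{lem:K}(i). Hence
$H^0(\mathfrak p)=0$, and $H^1(\mathfrak p)\to H^1(B_k,\cO)$ is injective.

Let $v\colon R\to k[\epsilon]$ be a tangent vector. The deformation $V_v$ is
filtered, with graded pieces $F\otimes M\otimes\cP_v$ and $F^\vee$. So its class in
$H^1(\mathfrak p)$ maps to the class of $\cP_v$ in $H^1(B_k,\cO)$. The map
$v\mapsto[\cP_v]$ is bijective, because $\hat B_k=\operatorname{Pic}^0(B_k)$. It
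follows that $\Spf R\to\Def_{A'}$ is bijective on tangent spaces.

Now use induction on length. Let $C'\to C$ be a small extension of
$\Lambda$-algebras, and suppose that the map is bijective on $C$-points. Every
$x\colon R\to C$ lifts to $C'$, because $R$ is a power series ring. By
\S\ref{ss:def}, the lifts of $x$ and the lifts of $\End V_x$ are torsors under the
respective tangent spaces tensored with $J$. The map between these torsors is
equivariant, hence bijective.
\end{proof}

By Lemma~\ref{lem:univ}, every deformation of $A'$ is $\End V_x$ for a unique $x$.
It carries the involution $\sigma_{b_x}$. Two involutions extending $\sigma'$
differ by an automorphism that is the identity on $X'$. Such an automorphism is
trivial, since $H^0(A'/\cO)=0$. This proves property (ii) for
$(A',\sigma',f')$ on $\cX'$.

Consequently, a deformation of the triple is a point $x$ together with a
semi-trace making $\sigma_{b_x}$ part of a quadratic pair and reducing to $f'$.
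The last condition is automatic, by the uniqueness in Lemma~\ref{lem:semi} over
$k$. So Lemma~\ref{lem:semi} proves property (i) on $\cX'$.

\subsection{Cutting down to a surface}
Embed $\cX'$ in a projective space over $\Lambda$. Let $\fg$ be any of the bundles
$\cO$, $A'/\cO$ and $\pgo_{(A',\sigma',f')}$ on $X'$. Since $\dim X'\ge3$, Serre
duality and Serre vanishing give
\[
H^i(X',\fg(-m))=0\qquad\text{for }i\le2\text{ and }m\gg0.
\]
For large $m$ there is a smooth hypersurface section $X''\subset X'$ of degree
$m$. This is Bertini's theorem if $k$ is infinite, and Poonen's theorem \cite{P}
if $k$ is finite. Lift its equation to $\Lambda$. The resulting subscheme
$\cX''\subset\cX'$ is flat and projective with smooth closed fibre, so it is smooth
over $\Lambda$.

The restriction map $H^i(X',\fg)\to H^i(X'',\fg|_{X''})$ is bijective for $i=0,1$
and injective for $i=2$. Taking $\fg=\cO$ shows that $X''$ is geometrically
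connected. For the other two bundles, $H^0$ vanishes on $X'$, because
$\pgo_{(A',\sigma',f')}\subset A'/\cO$. So it also vanishes on $X''$.

By \S\ref{ss:def}, a deformation of the algebra or of the triple lifts along a
small extension if and only if its restriction to $\cX''$ does. In that case
restriction is a bijection between the two sets of lifts. By induction on
length, restriction is an isomorphism on both deformation functors. It commutes
with the forgetful map, so (i) holds on $\cX''$.

Property (ii) also holds on $\cX''$. The involution exists by restriction, and it
is unique because $H^0(X'',A'/\cO)=0$.

Repeating this step until the closed fibre has dimension $2$ gives $\cX$ and
$(A,\sigma,f)$. This proves Theorem~\ref{thm:murphy}.\qed

\begin{thebibliography}{KMRT}

\bibitem[CF]{CF} B.~Calm\`es and J.~Fasel, \emph{Groupes classiques}, in: Autour
des sch\'emas en groupes II, Panoramas et Synth\`eses \textbf{46} (2015), 1--133.

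\bibitem[GNR]{GNR} P.~Gille, E.~Neher and C.~Ruether, \emph{Azumaya algebras and
obstructions to quadratic pairs over a scheme}, arXiv:2209.07107.

\bibitem[H]{H} M.~Hochster, \emph{Contracted ideals from integral extensions of
regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem[I]{I} L.~Illusie, \emph{Complexe cotangent et d\'eformations II},
Lecture Notes in Math. \textbf{283}, Springer, 1972.

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol,
\emph{The Book of Involutions}, AMS Colloquium Publications \textbf{44}, 1998.

\bibitem[MR]{MR} E.~Mackall and C.~Ruether, \emph{On deformations of Azumaya
algebras with quadratic pair}, arXiv:2504.02728.

\bibitem[M]{M} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[P]{P} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of
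Math. \textbf{160} (2004), 1099--1127.

\bibitem[V]{V} R.~Vakil, \emph{Murphy's law in algebraic geometry:
badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}
\end{document}
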